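# Spin glasses without time-reversal symmetry on hierarchical lattices: no glass transition, but divergent non-self-averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of the three-spin model, of its $M$-$p$ generalizations with odd $p$, and of the Ising spin glass in a field, on the hierarchical lattice of the Migdal-Kadanoff approximation. In every dimension $d$ and at every positive temperature, the renormalized couplings vanish exponentially with the system size $L$, and the free energy is infinitely differentiable. We also determine the asymptotic form of the non-self-averaging parameter $A$, which had been expected to return to zero after a crossover. It does so in two dimensions, as $L^{-1/2}$. However, it diverges as $L/(\ln L)^2$ in three dimensions and as $L^{(d-1)/2}$ in higher dimensions, at all temperatures and without replica symmetry breaking. In these dimensions the connected parameter $G$ tends to $13/31$, the value known for spin glasses at zero temperature.

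## I. Introduction

It is still disputed whether the usual short-range spin glasses can have a phase transition when there is no symmetry to break. Mean-field theory predicts a transition with replica symmetry breaking (RSB). For the Ising spin glass in a field this is the de Almeida-Thouless transition, and for $p$-spin models it is the analogue of the Kauzmann transition of structural glasses. Part of the Monte Carlo evidence for such transitions comes from two parameters, $A$ and $G$, that measure sample-to-sample fluctuations of the overlap distribution [1,2].

Drossel, Bokil and Moore [3] tested this evidence within the Migdal-Kadanoff approximation (MKA). They iterated the recursion numerically for the three-spin model in $d\le4$ and for the Ising spin glass in a field in $d=3$. They used both the hierarchical lattice and a scheme in which the fields are moved with the bonds. The couplings always flowed to zero, yet $A$ grew with $L$. They interpreted this growth as a crossover after which $A$ must fall to zero, and they observed the fall for the three-spin model in $d=2$.

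Yeo and Moore [4] extended the numerical flows to three spins per site. Angelini and Biroli [5] later found that the scheme with moved fields does have a transition in high dimensions, above $d\approx8$ in the Ising case, and that the threshold drops as the number of states per site grows. Low-dimensional flows therefore cannot simply be extrapolated. The rigorous spin-glass results that we know for this lattice concern the Ising model in zero field, where Collet and Eckmann [6] and Pei [7] proved low-temperature order.

This paper settles both questions of Ref. [3] on the hierarchical lattice. We prove that there is no transition in any dimension, however many spins a site carries. We then show that the growth of $A$ is not a crossover when $d\ge3$: it continues indefinitely, with exponents that we find exactly.

The mechanism is as follows. A site with coordination number $z$ accumulates a random field of order $z^{1/2}$, as noted in Ref. [3]. We prove that these fields always overwhelm the couplings. With probability of order $z^{-1/2}$, however, the two best states of the site are nearly degenerate, and its thermal motion then changes the total overlap by an amount of order $z$. The site thus contributes $z^{3/2}$ to the mean of the overlap variance and $z^{7/2}$ to its second moment, and $z$ ranges up to $L^{d-1}$.

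Two parts of this picture have precedents. Kaufman and Griffiths [8] showed that sites of high coordination make the susceptibility of the pure ferromagnet infinite at high temperature. Ritort and Sales [9,10] showed that rare two-level systems give $G\to13/31$ and $A\to\infty$ when $T\to0$ at fixed volume.

Section II defines the models and states the results. Section III describes the recursion and the random fields that it generates. Section IV treats the three-spin model and its generalizations, first the flow of the couplings and then the parameter $A$. Section V treats the Ising spin glass in a field, and Section VI discusses the results.

## II. Models and Definitions

The lattice $D_0$ is a single bond. The lattice $D_{n+1}$ has $b\ge2$ parallel branches between two poles, each made of two copies of $D_n$ joined at a midpoint. For $b=2^{d-1}$ this is the lattice of the MKA in $d$ dimensions [11]. We allow every integer $b\ge2$ and put $d=1+\log_2b$.

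The lattice $D_n$ has linear size $L=2^n$, $(2b)^n$ bonds, and $N\simeq b(2b)^n/(2b-1)$ sites. The poles have coordination number $b^n$. For each $k<n$ there are $b(2b)^{n-k-1}$ sites of coordination number $2b^k$.

Each site carries $M$ Ising spins, so its state lies in the group $S=\{\pm1\}^M$, whose identity we denote by $1$. For $\alpha\subset\{1,\dots,M\}$ let $s_\alpha=\prod_{a\in\alpha}s^{(a)}$. The Hamiltonian is

$$-\beta\mathcal H=\sum_{\langle ij\rangle}K_{ij}(\sigma_i,\sigma_j)+\sum_i\varphi(\sigma_i),\qquad K_{ij}(s,t)=\sum_{(\alpha,\alpha')\in\mathcal P}J_{ij}^{\alpha\alpha'}s_\alpha t_{\alpha'} .$$

The couplings are independent centred Gaussians of width $J$, with $\beta$ absorbed into them. All sites are summed over, including the poles. We consider two families.

- **The $M$-$p$ model.** Here $\varphi=0$, and $\mathcal P$ consists of all pairs of nonempty sets with $|\alpha|+|\alpha'|=p$. We take $p\ge3$ odd, and either $M\ge p$ or $(M,p)=(2,3)$. The last case is the three-spin model of Refs. [2,3].
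- **The Ising spin glass in a field.** Here $M=1$, $K_{ij}(s,t)=J_{ij}st$ and $\varphi(s)=hs$, with the same $h\ne0$ on every site.

Let $F_n(s,t)$ be the logarithm of the partition sum over the interior of $D_n$, with the poles in states $s,t$ and their terms $\varphi$ omitted. The strength of the renormalized coupling is

$$\Delta_n=\Delta(F_n)=\max_{s,s',t,t'}|F_n(s,t)-F_n(s',t)-F_n(s,t')+F_n(s',t')| .$$

For two replicas $\sigma,\tau$, the total overlap is $Q=Nq=\sum_io(\sigma_i,\tau_i)$, where $o(s,s')=M^{-1}\sum_as^{(a)}s'^{(a)}$. With $\langle\cdot\rangle$ the thermal average and $[\cdot]$ the disorder average, put

$$X_n=\langle(Q-\langle Q\rangle)^2\rangle,\qquad A=\frac{[X_n^2]}{[X_n]^2}-1,\qquad G=\frac{[X_n^2]-[X_n]^2}{[\langle(Q-\langle Q\rangle)^4\rangle]-[X_n]^2}.$$

This is the parameter $A$ of Ref. [3]. In Ref. [10] the two parameters are called $A_c$ and $G_c$. The symbol $\simeq$ means that the ratio of the two sides tends to one.

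**Theorem.** *Take any of these models, any $b\ge2$ and any $J>0$.*

*(a) There are finite $C$ and $\xi$ such that $[\Delta_n]\le Ce^{-L/\xi}$.*

*(b) The limit $f=\lim(2b)^{-n}[\ln\mathcal Z_n]$, where $\mathcal Z_n$ is the partition function, exists. It is infinitely differentiable in $J>0$, and jointly in $J>0$ and $h\neq0$ in the Ising case.*

*(c) There are positive constants $a_0,a_1,a_2$ such that*

$$[X_n]\simeq\begin{cases}a_0\,(2b)^n,&b=2,3,\\ \sqrt2\,a_1\,n\,8^n,&b=4,\\ \Big(2+\dfrac{2^{3/2}}{\sqrt b-2}\Big)a_1b^{3n/2},&b>4,\end{cases}\tag{1}$$

$$[X_n^2]-[X_n]^2\simeq\Big(2+\frac{2^{7/2}}{b^{5/2}-2}\Big)a_2\,b^{7n/2}.\tag{2}$$

*(d) If $b\ge3$, then $G\to13/31$.*

Equation (1) gives $[\langle(q-\langle q\rangle)^2\rangle]=[X_n]/N^2\to0$, so there is no RSB. Nevertheless,

$$A\simeq\text{const}\times\begin{cases}L^{(3d-7)/2},&d<3,\\ L/(\ln L)^2,&d=3,\\ L^{(d-1)/2},&d>3,\end{cases}\tag{3}$$

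which diverges for every $b\ge3$.

Below, $C$ and $c$ are positive constants that do not depend on $n$. A quantity is *negligible* if it decays faster than every exponential in $n$. For a random quantity we require this of every moment. We use the Gaussian Poincaré, Efron-Stein and Hoeffding inequalities in their standard forms [12].

## III. The Migdal-Kadanoff Approximation

On $D_n$ the recursion is exact:

$$F_{n+1}(s,t)=\sum_{\rm branches}\ln\sum_u\exp\{F(s,u)+\varphi(u)+F'(u,t)\}.\tag{4}$$

Here the $2b$ functions $F,F'$ are independent copies of $F_n$. Write $F_n=c_n+U_n(s)+V_n(t)+W_n(s,t)$, where the fields $U_n,V_n$ and the coupling $W_n$ sum to zero in each argument. Then $|W_n|\le\Delta_n$. We also put $\theta_n=\theta(F_n)=\tanh(\Delta_n/4)$.

Three elementary facts will be used repeatedly.

First, disorder averages are unchanged when the poles are exchanged. They are also unchanged when the state of one pole is multiplied by some $g\in S$, since this amounts to changing signs of couplings at that pole. We call this gauge symmetry. It implies that the coefficients in $U_n(s)=\sum_\alpha U_{n,\alpha}s_\alpha$ are centred and uncorrelated.

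Second, Eq. (4) gives

$$U_{n+1}=\sum_{\rm branches}(U+w),\qquad|w|\le2\Delta(F),\tag{5}$$

where $U$ is the left field of $F$ and $w$ is the field generated by the decimation.

Third, suppose that the logarithms of two probability vectors differ by a function of oscillation at most $\Delta$. Their total variation distance is then at most $\min(1,\Delta)\le C\tanh(\Delta/4)$.

The proofs rest on two properties of the models, which are checked in Sections IV and V.

**(P1)** There are $M$ pairs $(\alpha_a,\alpha'_a)\in\mathcal P$ such that $s\mapsto(s_{\alpha_a})_a$ and $t\mapsto(t_{\alpha'_a})_a$ are both bijections of $S$.

**(P2)** Let $\lambda(s)=\ln\sum_ue^{K(s,u)+\varphi(u)}$. For any $s\ne s'$, some choice of couplings gives $\lambda(s)\ne\lambda(s')$.

Property (P2) expresses the absence of a symmetry. Its consequence is that the recursion generates fields with a component that is independent of the coupling.

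**Lemma 1.** *There are an integer $k_0$, numbers $a,\epsilon>0$, and a family $\mathcal X$ of nonempty sets whose monomials $s_\alpha$ separate the points of $S$, with the following property. For $k\ge k_0$ the field $U_k$ lies in the span of these monomials, and up to an additive constant $F_k$ has the law of*

$$F^\circ(s,t)+\zeta(s),\qquad\zeta(s)=\sum_{\alpha\in\mathcal X}\zeta_\alpha s_\alpha .$$

*Each $\zeta_\alpha$ is a sum of $\nu$ variables, where $\nu$ is binomial with $b^{k-k_0}$ trials and success probability $\epsilon$. Given $F^\circ$ and $\nu$, all these variables are independent and uniform on $[-a,a]$.*

*Proof.* We work modulo additive constants. Regard $F_k$, and one branch term of Eq. (4) with $n=k$, as smooth functions of the bare couplings. Let $r_k$ and $r_k'$ be the maximal ranks of their differentials.

The matrix $e^{F_k(s,t)}$ is invertible for some couplings. For $k=0$, keep only the couplings of (P1); after relabelling, the matrix is a tensor product of invertible $2\times2$ matrices. For larger $k$, switch off all branches but one and use induction.

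If the matrix $e^{F'}$ is invertible, the branch term is a local diffeomorphism as a function of $F$. Hence $r_k\le r_k'\le r_{k+1}$. The ranks are bounded, so they all equal some $r$ for large $k$.

For such $k$, let $T(x)$ be the image of the differential of the branch term at couplings $x$, and choose $y$ with $\dim T(y)=r$. Since $b\ge2$, the space $T(x)+T(y)$ lies in the image of a differential of $F_{k+1}$. This forces $T(x)\subset T(y)$ for every $x$. The branch term vanishes at $x=0$, so it takes all its values in $\mathcal V_{k+1}=T(y)$.

Thus $F_{k+1}$ takes values in $\mathcal V_{k+1}$ and is a submersion onto it at some point. In particular $\mathcal V_{k+1}$ is the span of its values. By gauge symmetry, this space is spanned by monomials $s_\alpha t_{\alpha'}$.

Let $\mathcal X_k$ be the family of nonempty $\alpha$ with $s_\alpha\in\mathcal V_k$. Keeping only one bond at the left pole gives $F_k=\lambda(s)$, so these monomials separate points by (P2). Near a submersion point we can add a small multiple of such a monomial to $F_k$, which adds the same function to the branch term. Therefore $\mathcal X_k\subset\mathcal X_{k+1}$. Choose $k_0$ so that $\mathcal X_k=\mathcal X$ for all $k\ge k_0$.

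The Gaussian density is positive, so the law of $F_{k_0}$ dominates a multiple of Lebesgue measure on a ball in $\mathcal V_{k_0}$. We now use the usual splitting construction [13]. For small $a$ and $\epsilon$, this law dominates $\epsilon$ times the law of a sum of two independent terms. One is uniform on the concentric ball of half the radius. The other is a field whose coefficients, indexed by $\mathcal X$, are independent and uniform on $[-a,a]$.

Apply this splitting independently to the $b^{k-k_0}$ copies of $D_{k_0}$ that touch the left pole of $D_k$. A function of that pole alone passes unchanged through all sums over interior spins, which proves the lemma. ∎

We call $\zeta$ the noise. Given $\nu$, the density of $\zeta_\alpha$ is unimodal and $O(\nu^{-1/2})$, so its derivative has $L^1$ norm $O(\nu^{-1/2})$. Splitting the sum into groups shows that, for large $\nu$, the $j$th derivative of the density is

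$$O(\nu^{-j/2})\ \text{ in }L^1,\qquad O(\nu^{-(j+1)/2})\ \text{ in }L^\infty.\tag{6}$$

The probability that $\nu$ is less than half its mean is exponentially small in that mean. This event is negligible wherever the lemma is used, and we disregard it.

## IV. The Three-Spin Model

Monte Carlo simulations of the three-spin model in four dimensions found that $A$ grows with $L$ at low temperature [2], and the MKA reproduced this growth up to $L=16$ [3]. We now prove the theorem for all the $M$-$p$ models. We keep $\varphi$ in the formulas so that the proof can be reused in Section V.

To check (P1), view subsets as vectors over $\mathbb F_2$. The sets of size $p-1$ span the $(M-1)$-dimensional space of even sets. Choose a basis $\alpha_1',\dots,\alpha'_{M-1}$ among them, and put $\alpha_a=\{a\}$ for $a<M$. Finally take $\alpha_M'=\{1\}$, and let $\alpha_M$ be a set of size $p-1$ that contains $M$. Both families are bases.

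To check (P2), fix $a$ and a set $\alpha$ of size $p-1$. Set to one the couplings of $s^{(a)}u_\alpha$ and of $s_\alpha u^{(j)}$ for $j\in\alpha$, and set the others to zero. Since $p-1$ is even, $e^{\lambda(s)}\propto1+s^{(a)}\tanh^p1$. As $a$ is arbitrary, (P2) follows.

### Flow of the couplings

For a function $x$ on $S$, consider the laws $P_t(u)\propto e^{x(u)+F(u,t)}$. Let $\delta(x,F)$ be the largest total variation distance between two of them, and put $\eta_k=\sup_x[\delta(x,F_k)]\le1$. We first show that

$$[\Delta_n^2]\le Cb^n\prod_{k<n}\eta_k .\tag{7}$$

Let $n\ge1$, and let $Y$ be one of the double differences in the definition of $\Delta_n$. The gauge transformation $g=ss'$ at the left pole reverses the sign of $Y$. So $Y$ has mean zero given all couplings away from that pole. The Poincaré inequality then bounds $[Y^2]$ by $J^2$ times the sum of $[(\partial Y/\partial J_e^{\alpha\alpha'})^2]$ over the couplings on the $b^n$ bonds $e$ at that pole.

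Let $v_0$ be the other end of $e$. The derivative is bounded by a constant times the change, in total variation, of the law of $\sigma_{v_0}$ when the right pole goes from $t$ to $t'$. Here the left pole is held at $s$ or at $s'$.

As in Refs. [6,7], we follow the nested copies $D^{(k)}$ of $D_k$ that contain $e$. Call their right poles $v_k$. With the left pole fixed at $s$, the states of $v_n,\dots,v_0$ form a Markov chain. Its step from $v_{k+1}$ to $v_k$ has the form $P_t$, with $x(u)=F^{(k)}(s,u)+\varphi(u)$ and with $F=F_k'$ the function of the other half of that branch.

The change in the law of $\sigma_{v_0}$ is therefore at most $\prod_k\delta(x,F'_k)$. The function $F_k'$ is independent of the couplings in $D^{(k)}$, and these determine both $x$ and all earlier factors. Successive conditioning gives Eq. (7).

We now apply Eq. (7) three times. Using only $\eta_k\le1$ gives $[\Delta_k^2]\le Cb^k$. So there is an $R$ such that $\Delta_k\le Rb^{k/2}$ with probability at least $1/2$.

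Next write $F_k=F^\circ+\zeta$ as in Lemma 1, and note that $\Delta(F^\circ)=\Delta_k$. Put $y(u)=x(u)+F^\circ(u,1)$. Suppose that the largest value of $y+\zeta$ exceeds all its other values by $\Delta_k+k$. Then all the $P_t$ concentrate on the same state, and $\delta\le2^Me^{-k}$.

Let $u^*$ maximize $y$. Given $F^\circ$ and $\nu$, the central limit theorem gives a probability of at least $c$ to the event that $\zeta_\alpha u_\alpha^*\ge(R+1)b^{k/2}$ for all $\alpha\in\mathcal X$. On this event $\zeta(u^*)-\zeta(u)\ge2(R+1)b^{k/2}$ for every $u\ne u^*$, because the monomials separate points. Hence $\limsup\eta_k<1$, and Eq. (7) now gives $[\Delta_k^2]=o(b^k)$.

Finally, by Eq. (6), the conditional probability that two values of $y+\zeta$ lie within $\Delta_k+k$ of each other is at most $C(\Delta_k+k)b^{-k/2}$. Its mean tends to zero, so $\eta_k\to0$. A third application of Eq. (7) gives $[\Delta_n^2]\to0$.

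To obtain the rate, note that $\theta(F)$ is Birkhoff's contraction coefficient of the positive matrix $e^F$. It is submultiplicative under matrix products [14], and it is subadditive in $F$. Equation (4) therefore gives

$$[\theta_{n+1}]\le b[\theta_n]^2 .$$

Once $b[\theta_{n_0}]<1$, it follows that $[\theta_n]\le Ce^{-c2^n}$. Splitting according to whether $\Delta_n\le1$ gives $[\Delta_n]\le C[\theta_n]+C(b^n[\theta_n])^{1/2}$, which proves part (a). The constants are locally uniform in the parameters, since $[\theta_{n_0}]$ is continuous in them.

### The free energy

From now on put $\ell=\lfloor\sqrt n\rfloor$, and call the copies of $D_\ell$ *blocks*. A block has $e^{o(n)}$ sites. By part (a), $[\Delta_\ell]$ and $[\Delta_{\ell-1}]$ are negligible.

By gauge symmetry, $\bar F_n=[F_n(s,t)]$ does not depend on $s,t$. Equation (4) gives $\bar F_{n+1}=2b\bar F_n+bf_n$, with

$$f_n=\Big[\ln\sum_ue^{W(s,u)+V(u)+\varphi(u)+U'(u)+W'(u,t)}\Big].$$

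A pole has only $b^n$ bonds, so $f_n$ and $[\ln\mathcal Z_n]-\bar F_n$ are $O(b^n)$. Hence

$$f=\tfrac12\sum_{n\ge0}(2b)^{-n}f_n.\tag{8}$$

Let $\Phi(H)=\ln\sum_ue^{H(u)}$. By Eq. (5) and part (a), $f_n$ differs by a locally uniformly negligible amount from

$$\hat f_n=\Big[\Phi\Big(\varphi+\sum_{i=1}^{2b^{n-\ell}}U^{(i)}\Big)\Big],$$

where the $U^{(i)}$ are independent copies of $U_\ell$.

Write the couplings as $J$ times standard Gaussians. Parameter derivatives of $F_n$ are then thermal cumulants of the energy and magnetization. So derivatives of any fixed order of $f_n$ and $\hat f_n$ are $O(e^{Cn})$. On a ball in parameter space, we use the interpolation inequality

$$\|\partial^rg\|_\infty\le C\big(\|g\|_\infty+\|g\|_\infty^{1/2}\|\partial^{2r}g\|_\infty^{1/2}\big)$$

with $g=f_n-\hat f_n$. It shows that all derivatives of this difference are negligible.

To differentiate $\hat f_n$, give $\varphi$ and each block their own copies of the parameters. A derivative of fixed order is then a sum of mixed derivatives, of which $O(b^{nj})$ act on exactly $j$ blocks. Those with $j=0$ are bounded.

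For $j\ge1$, first average over the other blocks. This gives a function $\tilde\Phi$ of the sum of the $j$ selected fields. The other blocks contain noise with $\nu$ of order $b^n$. The constants of Lemma 1 are locally uniform in $J$, because $J$ affects only the Gaussian density.

All derivatives of $\Phi$ of positive order are bounded. Moving all but one derivative onto the density of the noise and using Eq. (6), we find that a $k$th derivative of $\tilde\Phi$ along the monomials of $\mathcal X$ is $O(b^{n(1-k)/2})$ for $k\ge1$. Additional derivatives with respect to $\varphi$ do not spoil this bound.

Now expand $\tilde\Phi$ to first order in each selected $U^{(i)}$, with integral remainder. A term that is constant in $U^{(i)}$ is removed by the parameter derivative of that block. A term that is linear in $U^{(i)}$ has mean zero.

The surviving term contains at least $2j$ derivatives of $\tilde\Phi$. They are multiplied by the block fields and their parameter derivatives, whose moments are $e^{o(n)}$. Each mixed derivative is thus at most $b^{n/2-nj}e^{o(n)}$, and their sum is at most $b^{n/2}e^{o(n)}$. Every differentiated version of the series (8) therefore converges locally uniformly. This proves part (b).

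### Decoupling of the overlap

Call the poles of the blocks *skeleton sites*. For an interior site $i$ of a block $B$, let $\mathbf m_i^{st}=M^{-1/2}\langle\sigma_i\rangle$, computed with the poles of $B$ in states $s,t$.

If $i$ lies in the first half of a branch or is its midpoint, then at fixed $s$ it feels $t$ only through the midpoint. The law of the midpoint changes by at most $C\theta(F')$ when $t$ changes. The same holds with the poles exchanged. Let $\theta_B^*$ be the sum of $\theta$ over the $2b$ halves of $B$. Then

$$\mathbf m_i^{st}\text{ varies by at most }C\theta^*_B\text{ in at least one of its two arguments.}\tag{9}$$

Let $Q_B$ be the overlap of the interior of $B$. Give the poles the two-replica states $x=(s,s')$ and $y=(t,t')$. The conditional mean of $Q_B$ is then $\mu_B(x,y)=\sum_i\mathbf m_i^{st}\cdot\mathbf m_i^{s't'}$. With $e=(1,1)$, statement (9) gives

$$\mu_B(x,y)=\mu_B(x,e)+\mu_B(e,y)-\mu_B(e,e)+\text{negligible}.$$

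For a skeleton site $v$ of coordination number $z_v$, let $H_v$ be $\varphi$ plus the fields exerted at $v$ by its $z_v/b^\ell$ blocks. Put

$$P_v\propto e^{H_v},\qquad Q_v(x)=o(x)+\sum_{B\ni v}\mu_B(x,e),$$

where the first argument of $\mu_B$ refers to $v$. Given the skeleton, the mean of $Q$ is $\sum_vQ_v$ plus a constant, up to a negligible error.

Let $\langle\cdot\rangle_0$ be the measure in which the skeleton spins of both replicas are independent with laws $P_v$, while the block interiors keep their true conditional laws. It is obtained by deleting the couplings $W$ of the blocks. Its total variation distance from the Gibbs measure is at most $C\sum_B\theta(F_B)$, which is negligible.

Given the skeleton, the blocks are independent. The law of total variance therefore gives

$$X_n=\sum_vY_v+\sum_B\Xi_B+\text{negligible}.\tag{10}$$

Here $Y_v$ is the variance of $Q_v$ under $\langle\cdot\rangle_0$, and $\Xi_B$ is the $\langle\cdot\rangle_0$ average of the conditional variance of $Q_B$.

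The term $Y_v$ depends only on the blocks at $v$, and $|Q_v|\le z_ve^{o(n)}$. The term $\Xi_B$ is at most $e^{o(n)}$ and depends only on the blocks that share a pole with $B$. Equation (10) also holds for $D_{n+1}$ with the same $\ell$.

### The contribution of one site

**Lemma 2.** *There are $a_1,a_2>0$ such that, uniformly for $b^{n/2}\le z=z_v\le b^{n+1}$,*

$$[Y_v]\simeq a_1z^{3/2},\qquad[Y_v^2]\simeq a_2z^{7/2},\qquad[\langle(Q_v-\langle Q_v\rangle_0)^4\rangle_0]\simeq\tfrac{31}{13}a_2z^{7/2}.$$

*Proof.* We find the limiting forms of $H_v$ and $Q_v$, and then average over the rare degeneracies of $H_v$.

*The field.* The branch terms in Eq. (5) are independent and centred. So $b^{-k/2}[U_{k,\alpha}^2]^{1/2}$ changes by at most $Cb^{-k/2}[\Delta_k^2]^{1/2}$ in one step. These changes are summable, and hence

$$\kappa_\alpha=\lim_kb^{-k}[U_{k,\alpha}^2]$$

exists. Lemma 1 shows that $\kappa_\alpha>0$ for $\alpha\in\mathcal X$.

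The block fields have third moments $e^{o(n)}$. By Lyapunov's central limit theorem, $H_v/\sqrt z$ converges in law to $\Gamma(u)=\sum_{\alpha\in\mathcal X}\Gamma_\alpha u_\alpha$, where the $\Gamma_\alpha$ are independent centred Gaussians of variances $\kappa_\alpha$. Moreover, $H_v$ contains noise with $\nu$ of order $z$.

*The overlap.* For the lattice $D_k$ define

$$\gamma_k(g)=\tfrac12b^{-k}\Big[\sum_i|\mathbf m_i^{11}-\mathbf m_i^{g1}|^2\Big].$$

Gauge symmetry gives $[\mu_B((s,s'),e)]=\text{const}-b^\ell\gamma_\ell(ss')$.

In $D_{k+1}$, a site that is not in the first half of a branch contributes $O([\theta_k])$ to this sum. For a site in a first half, the magnetization is an average over the state of the midpoint, whose law depends on $s$ only by $O(\theta)$. By statement (9), applied inside that half, the difference of magnetizations depends on the state of the midpoint only by $O(\theta^*)$. Hence

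$$b^{k+1}\gamma_{k+1}=b\cdot b^k\gamma_k+O\big((2b)^k([\theta_k]+[\theta_{k-1}])\big),$$

and $\gamma_k$ converges to a function $\gamma$ with $\gamma(1)=0$.

We have $\gamma(g)>0$ for $g\ne1$. Indeed, each of the $b^k$ neighbours of the pole has just two bonds. With a fixed positive probability, the couplings of (P1) on its bond to the pole are large and all its other couplings are small. The neighbour is then almost frozen into a state that is an injective function of $s$.

By Hoeffding's inequality, the sum over blocks in $Q_v$ lies within $\sqrt z\,e^{o(n)}$ of its mean, outside an event of negligible probability. Consequently

$$Q_v(s,s')=\text{const}-z\{\gamma(ss')+o(1)\}.\tag{11}$$

Put $\pi_v=1-\max_uP_v(u)$. The second and fourth central moments of a bounded function under $P_v\otimes P_v$ are $O(\pi_v)$. So the error in Eq. (11) changes $Y_v/z^2$, its square, and the normalized fourth moment by $o(1)\pi_v$. By Eq. (6),

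$$[\pi_v]\le\sum_{u\ne u'}\big[e^{-|H_v(u)-H_v(u')|}\big]=O(z^{-1/2}).$$

We may therefore drop that error.

*A local limit theorem.* Fix $u\ne u'$ and put $E=H_v(u)-H_v(u')$. Let $\psi$ be bounded with exponential decay, and let $\chi$ be bounded and Lipschitz. We claim that

$$\sqrt z\,[\psi(E)\chi(H_v/\sqrt z)]\to\rho_{uu'}\,[\chi(\Gamma)\mid\Gamma(u)=\Gamma(u')]\int\psi ,\tag{12}$$

where $\rho_{uu'}$ is the density of $\Gamma(u)-\Gamma(u')$ at zero.

Choose $\alpha\in\mathcal X$ with $u_\alpha\ne u'_\alpha$, and condition on everything except $\zeta_\alpha$. Its density is $O(z^{-1/2})$ and has derivative $O(z^{-1})$. Translating $\zeta_\alpha$ shows that replacing $\psi(E)$ by $\psi(E-E_0)$ changes the left side of Eq. (12) by $O(\eta)$, provided $|E_0|\le\eta\sqrt z$.

Average over these values of $E_0$. By convergence in law, the average tends to

$$(2\eta)^{-1}\big[\chi(\Gamma)\mathbf 1\{|\Gamma(u)-\Gamma(u')|<\eta\}\big]\int\psi .$$

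Letting $\eta\to0$ proves the claim.

*Reduction to two states.* The vectors $(u_\alpha)_{\alpha\in\mathcal X}$ are distinct vertices of a cube, so no three of them are collinear. Given $\Gamma(u)=\Gamma(u')$, almost surely no third state has this same value.

Restrict $P_v$ to its two most likely states. This changes the normalized moments by at most a constant times

$$\sum_{u,u',u''\text{ distinct}}e^{-|H_v(u)-H_v(u')|/2}\,e^{-|H_v(u)-H_v(u'')|/2}.$$

Apply Eq. (12), with $\chi$ a narrow bump around $\Gamma(u)=\Gamma(u'')$. It shows that the mean of this expression is $o(z^{-1/2})$.

By approximation from above and below, Eq. (12) also holds for $\psi\ge0$ when $\chi$ is the indicator that $u,u'$ are the two leading states. Let $\omega_{uu'}$ be $\rho_{uu'}$ times the conditional probability of this event for $\Gamma$. Some $\omega_{uu'}$ is positive, since the cones on which a given state is the maximum fill the space and so share faces.

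*The two-level integrals.* For two states with gap $E$, put $m=\tanh(E/2)$. The replicas differ with probability $(1-m^2)/2$. With $D=(1-m^4)/4$, the variance of $\gamma(ss')$ is $\gamma(uu')^2D$, and its fourth central moment is $\gamma(uu')^4(D-3D^2)$. Since $dE=2\,dm/(1-m^2)$,

$$\int D\,dE=\frac43,\qquad\int D^2dE=\frac{26}{105},\qquad\int(D-3D^2)\,dE=\frac{62}{105}.$$

The lemma follows, with

$$a_1=\frac43\sum_{\{u,u'\}}\omega_{uu'}\gamma(uu')^2,\qquad a_2=\frac{26}{105}\sum_{\{u,u'\}}\omega_{uu'}\gamma(uu')^4.\tag{13}$$

∎

### The parameters $A$ and $G$

For the mean of $X_n$, compare Eq. (10) for $D_{n+1}$ with Eq. (10) for its $2b$ copies of $D_n$, each taken in isolation. The terms $Y_v$ of sites interior to a copy agree. The terms $\Xi_B$ agree except for the $O(b^n)$ blocks that touch a pole of a copy.

The remaining site terms in $D_{n+1}$ come from two poles with $z=b^{n+1}$ and $b$ midpoints with $z=2b^n$. In the isolated copies they come from $4b$ poles with $z=b^n$. Lemma 2 therefore gives

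$$[X_{n+1}]=2b[X_n]+a_1b^{3n/2}\big(2b^{3/2}+2^{3/2}b-4b+o(1)\big).$$

The last bracket is positive for large $n$. If $b<4$, then $[X_n]/(2b)^n$ is eventually increasing with summable increments, so it has a positive limit $a_0$. For $b=4$ and $b>4$, summing the recursion gives the other two lines of Eq. (1).

For the variance, call a skeleton site *large* if $z_v\ge b^{n/2}$. Each block has exactly one pole of the minimal coordination number $2b^\ell$. The $Y_v$ of minimal sites are therefore mutually independent, and so are those of all other skeleton sites.

By Lemma 2, the sum over large sites has variance asymptotic to $a_2\sum_{\rm large}z_v^{7/2}$. Counting sites gives

$$\sum_{\rm large}z_v^{7/2}\simeq2b^{7n/2}+\sum_{k<n}b(2b)^{n-k-1}(2b^k)^{7/2}\simeq\Big(2+\frac{2^{7/2}}{b^{5/2}-2}\Big)b^{7n/2}.$$

The sum over the remaining sites has variance at most

$$e^{o(n)}\sum_{z_v<b^{n/2}}z_v^4\le e^{o(n)}(2b^5)^{n/2}=o(b^{7n/2}).\tag{14}$$

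Resampling one block changes only those $\Xi_B$ whose blocks share a pole with it. The Efron-Stein inequality therefore bounds the variance of $\sum_B\Xi_B$ by $e^{o(n)}\sum_vz_v^3\le e^{o(n)}b^{3n}$. The triangle inequality for standard deviations now proves Eq. (2), and with it part (c).

Finally let $b\ge3$. Then both $(2b)^{2n}e^{o(n)}$ and $[X_n]^2$ are $o(b^{7n/2})$. Up to negligible errors we may use $\langle\cdot\rangle_0$ and write $Q-\langle Q\rangle$ as the sum of

$$\Sigma_1=\sum_v(Q_v-\langle Q_v\rangle_0),\qquad\Sigma_2=\sum_B(Q_B-\mu_B).$$

Given the skeleton, the terms of $\Sigma_2$ are independent, centred and bounded by $e^{o(n)}$. Thus $\langle\Sigma_2^4\rangle_0\le(2b)^{2n}e^{o(n)}$. For the first sum,

$$\langle\Sigma_1^4\rangle_0=\sum_v\langle(Q_v-\langle Q_v\rangle_0)^4\rangle_0+3\sum_{v\ne w}Y_vY_w .$$

Pairs $v,w$ that share no block are independent, and they contribute $O([X_n]^2)$ to the mean. In a pair that shares a block one site is minimal, so these pairs contribute at most $e^{o(n)}\sum_vz_v^3$.

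By Lemma 2 and the bound in Eq. (14), the mean of the diagonal sum is asymptotic to $31/13$ times the right side of Eq. (2). Minkowski's inequality shows that $\Sigma_2$ does not affect this leading term. Hence $G\to13/31$, which is part (d).

## V. Ising Spin Glass in a Magnetic Field

For this model (P1) is immediate. Property (P2) holds because $\lambda(s)=\ln2\cosh(J_{ij}s+h)$ depends on $s$ whenever $hJ_{ij}\ne0$. It fails at $h=0$, where the model does order at low temperature for $b\ge3$ [7].

For part (b) we also need the constants of Lemma 1 to be locally uniform in $h$. The space $\mathcal V_{k_0}$ contains $s$, and by symmetry it contains $t$. It contains $st$ as well, since $e^{F_{k_0}}$ can be invertible. It is thus the full space of functions modulo constants.

A submersion onto the full space persists under small changes of $h$. By the inverse function theorem, so does the lower bound on the density on a slightly smaller ball. The proof in Section IV then applies unchanged.

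Here the amplitude of $A$ takes a simple form. Write $U_n(s)=U_ns$ and $\kappa=\lim b^{-n}[U_n^2]$. There is only one pair of states, with $\omega=1/(2\sqrt{2\pi\kappa})$. The factor $\gamma$ cancels in Eq. (13), leaving $a_2/a_1^2=\frac{39}{140}\sqrt{2\pi\kappa}$. In three dimensions, therefore,

$$A\simeq\frac{39}{140}\sqrt{2\pi\kappa}\,\Big(1+\frac{2^{5/2}}{30}\Big)\frac{L}{(\log_2L)^2},$$

and for $d>3$,

$$A\simeq\frac{39}{140}\sqrt{2\pi\kappa}\;\frac{2+2^{7/2}/(b^{5/2}-2)}{\big(2+2^{3/2}/(\sqrt b-2)\big)^2}\,L^{(d-1)/2}.$$

Temperature and field enter only through the width $\sqrt\kappa$ of the generated field. The curve in the $h$-$J$ plane along which $A$ was found to peak at fixed $L$ [3] marks no singularity of the free energy.

## VI. Discussion

On the hierarchical lattice, the absence of a transition found numerically in Ref. [3] holds in every dimension and at every positive temperature, and it extends to the $M$-$p$ models. Since the free energy is smooth, there is in particular no Kauzmann transition with a jump in the specific heat.

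The warning of Ref. [3] about the parameter $A$ holds in a stronger form than was proposed there. The decrease observed in $d=2$ agrees with Eq. (3), but the decrease anticipated in $d=3$ and $d=4$ never takes place on this lattice. The spin-glass susceptibility $[X_n]/N$ also diverges at all temperatures, as $\ln L$ for $d=3$ and as $L^{(d-3)/2}$ for $d>3$.

The limits $A\to\infty$ and $G\to13/31$ are those of a one-step RSB phase whose breaking parameter tends to zero [10]. Here they occur in a paramagnet with a finite correlation length. Neither parameter can therefore establish RSB without further information about the system.

Our theorem concerns the hierarchical lattice, and the divergences depend on its unbounded coordination numbers. It makes no claim about hypercubic lattices. It also does not cover the scheme with moved fields, so it does not conflict with the high-dimensional transitions of Ref. [5]. A proof that this scheme has no transition in low dimensions would need a different argument, because its fields stop growing once the couplings have decayed.

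## References

[1] E. Marinari, C. Naitza, F. Zuliani, G. Parisi, M. Picco and F. Ritort, Phys. Rev. Lett. **81**, 1698 (1998).

[2] G. Parisi, M. Picco and F. Ritort, Phys. Rev. E **60**, 58 (1999).

[3] B. Drossel, H. Bokil and M. A. Moore, Phys. Rev. E **62**, 7690 (2000); arXiv:cond-mat/0007315.

[4] J. Yeo and M. A. Moore, arXiv:1111.3105 and arXiv:1208.3044.

[5] M. C. Angelini and G. Biroli, Phys. Rev. Lett. **114**, 095701 (2015); arXiv:1604.03717; arXiv:1702.03092.

[6] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[7] Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal-Kadanoff lattice*, arXiv:2609.38220.

[8] M. Kaufman and R. B. Griffiths, J. Phys. A **15**, L239 (1982).

[9] F. Ritort and M. Sales, *A conjectured scenario for order-parameter fluctuations in spin glasses*, arXiv:cond-mat/0003336.

[10] M. Picco, F. Ritort and M. Sales, Eur. Phys. J. B **19**, 565 (2001); arXiv:cond-mat/0009292.

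[11] A. N. Berker and S. Ostlund, J. Phys. C **12**, 4961 (1979).

[12] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[13] E. Nummelin, Z. Wahrsch. Verw. Gebiete **43**, 309 (1978).

[14] E. Seneta, *Non-negative Matrices and Markov Chains*, 2nd ed. (Springer, 1981), Chap. 3.
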